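\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Ztwo}{\mathbb Z/2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Metrics without $\Ztwo$-Harmonic One-Forms\\ on Hyperbolic Three-Manifolds of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
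\maketitle

\begin{abstract}
Sun conjectured that every closed non-Haken hyperbolic three-manifold has a
Riemannian metric with no nonzero $\Ztwo$-harmonic one-form.  We construct
such metrics on hyperbolic rational homology spheres of arbitrarily large
rank and Heegaard genus.  They exist on every rational homology sphere
obtained by large surgery on a highly twisted closed braid in
$S^2\times S^1$, provided that the braid contains one fixed pattern of
crossings.  Almost every long sequence of crossings contains this pattern.
The proof uses an adiabatic limit in which a form becomes a path of quadratic
differentials with constant real periods.  We also remove the smallness
assumption on the fibers from Sun's theorem on Seifert manifolds.  The full
conjecture remains open.
\end{abstract}

\section{Introduction}

A $\Ztwo$-harmonic one-form is a harmonic one-form that is defined only up to
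sign and that vanishes wherever a sign cannot be chosen locally.  Taubes
found these objects as renormalized limits of divergent sequences of
$\mathrm{PSL}_2(\mathbb C)$ connections on three-manifolds~\cite{TaubesPSL}.
If a metric carries no nonzero $\Ztwo$-harmonic one-form, this kind of
divergence cannot occur.  We call such a metric \emph{form-free}.

Which closed oriented three-manifolds have a form-free metric?  Hodge theory
excludes those with $b_1>0$, and He--Wentworth--Zhang exclude those that are
reducible or Haken~\cite[Corollary~1.4]{HWZ}.  Sun showed that all the
remaining Seifert manifolds do have one, by collapsing the circle
fibers~\cite{Sun}.  He proposed that the same holds in the last case left by
geometrization.

\begin{conjecture}[{\cite[Conjecture~1.5]{Sun}}]\label{conj}
Each closed oriented hyperbolic rational homology sphere that is not Haken
has a form-free metric.
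\end{conjecture}

The absence of incompressible surfaces does not by itself control these
forms.  Chen--He recently showed that every closed oriented three-manifold,
including $S^3$, carries one for a suitable metric~\cite[Theorem~1.5]{ChenHe}.
A form-free metric therefore has to be designed.  The designs we know of in
the literature rely on positive Ricci curvature or on a Seifert fibration,
and they reach only non-hyperbolic manifolds of Heegaard genus at most two.
We show that form-free metrics exist on hyperbolic manifolds, with no bound
on their topological complexity.

\begin{theorem}\label{thm:genus}
For every integer $N\ge3$ and every prime $p$, there are infinitely many
closed oriented hyperbolic rational homology spheres $Y$ that have a
form-free metric and satisfy $\dim H_1(Y;\Z/p)=N$.  In particular, the rank
of $\pi_1(Y)$ and the Heegaard genus of $Y$ are at least $N$.
\end{theorem}

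These manifolds belong to a much larger class, which we now describe.

\paragraph{Geometric setup.}
Fix $m\ge2$.  Let $\Cyl=\mathbb C/2\pi i\Z$, with coordinate $w=x+i\theta$,
and mark $m$ points on the line $\theta=0$.  Their complement $\Sigma$ is a
sphere with $m+2$ punctures.  For $1\le j\le m-1$, let $T_j$ be the Dehn
twist about a circle $x=\mathrm{const}$ between the $j$th and $(j+1)$st
points.  Let $\sigma_j$ be the half twist along the segment joining these two
points.

Let $\mathbf j=(j_1,\ldots,j_K)$ be a word in the letters $1,\ldots,m-1$, and
fix $\Lambda\ge1$.  An \emph{$L$-twisted braid of type $\mathbf j$} is a
mapping class
\[
  \psi=\psi_K\circ\cdots\circ\psi_1,
  \qquad
  \psi_k=\sigma_{j_k}^{\pm1}\circ T_1^{n_{k,1}}\circ\cdots\circ
  T_{m-1}^{n_{k,m-1}},
  \qquad L\le n_{k,j}\le\Lambda L.
\]
The signs are arbitrary.  The mapping torus $X$ of $\psi$ is the complement
of a closed braid with $m+2$ strands in $S^2\times S^1$.  On each end of $X$
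let $\mu$ be the meridian, which lies in the fiber $\Sigma$, and choose a
longitude $\lambda$.  A slope $s_1\mu+s_2\lambda$ is \emph{$C$-large} if
$|s_1|\ge C|s_2|$.

A \emph{sweep} is the word $(1,2,\ldots,m-1)$.  We say that $\mathbf j$ is
\emph{sweeping} if it contains $m-1$ consecutive sweeps.  Since this only asks
for one fixed subword, the proportion of sweeping words among those of length
$K$ tends to one as $K\to\infty$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\mathbf j$ be sweeping.  There is $L_0=L_0(\mathbf j,\Lambda)$ such that
every $L$-twisted braid of type $\mathbf j$ with $L\ge L_0$ has the following
property, for some $C$.  If $Y$ is obtained from $X$ by Dehn filling all ends
along $C$-large slopes, then $Y$ has a metric for which every nonzero
$\Ztwo$-harmonic one-form is an ordinary harmonic one-form without zeros.  In
particular, if $Y$ is a rational homology sphere, this metric is form-free.
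\end{theorem}

The first step of the proof is an identity for the component of a form along
a vector field.  It also strengthens Sun's main theorem
\cite[Theorem~1.1]{Sun}, which requires the fibers to be short.  For
connection metrics, the next statement confirms an expectation of He--Parker
about the Brieskorn spheres $\Sigma(a_1,a_2,a_3)$
\cite[Section~4.3]{HeParker}.

\begin{proposition}\label{prop:seifert}
Let $\pi:Y\to B$ be a Seifert fibration of a closed oriented rational homology
sphere over a two-sphere with at most three cone points.  Then every
connection metric $\pi^*h+\eps^2\eta^2$ is form-free, for every $\eps>0$.
\end{proposition}

\paragraph{Relation to earlier work.}
Our braids are modeled on those of Agol~\cite{Agol}, who used large Dehn
twists along a path of pants decompositions to construct non-Haken manifolds
of arbitrarily large genus; see also Worden~\cite{Worden}.  A sweep is
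essentially the basic block of Agol's path.  He also observed that containing
his pattern is enough to rule out closed incompressible surfaces.  So the
manifolds and the combinatorial idea come from~\cite{Agol}, and what is new
here is the metric.  Agol's proof uses isotopies of surfaces and Hatcher's
theorem on boundary slopes~\cite{Hatcher}.  Neither applies to
$\Ztwo$-harmonic forms, which need not come from incompressible surfaces.  We
replace them by a local rule at each crossing and by a quantity that
increases along the braid.

The use of an adiabatic limit follows Sun, although we stretch the base circle
of a surface bundle where he collapses the fibers of a circle bundle.  We make
no regularity assumption on the zero set of a form.

\paragraph{What remains open.}
By~\cite[Corollary~1.4]{HWZ}, the rational homology spheres in
Theorem~\ref{thm:main} are irreducible and non-Haken, so the hyperbolic ones
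are cases of Conjecture~\ref{conj}.  We do not prove the conjecture in
general.  Our argument needs the twisting exponents to be large, comparable,
and of one sign.  It also says nothing about the hyperbolic metrics
themselves.

\section{The Killing identity and the main proof strategy}

\subsection{Proof of Proposition~\ref{prop:seifert}}

We use the definition in~\cite[Section~2.1]{Sun}.  A $\Ztwo$-harmonic one-form
on a Riemannian three-manifold $(U,g)$ is a continuous section $v$ of
$T^*U/\{\pm1\}$ with the following properties.  Away from its zero set $Z$,
its local branches are smooth, closed and coclosed.  Its derivative
$\nabla v$ is locally square-integrable.  Locally there is $\delta>0$ such
that $\int_{B_\rho(x)}|v|^2=O(\rho^{3+\delta})$ for $x\in Z$.  From now on we
simply say \emph{form}, and we allow $v=0$.  We say that $v$ is within
$\delta$ of a one-form $P$ if $\min|v\pm P|\le\delta$ at every point.

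\begin{lemma}\label{lem:compact}
Let $g_n\to g$ in $C^\infty_{\mathrm{loc}}(U)$, and let $v_n$ be forms for
$g_n$, defined on an exhaustion of $U$, with $|v_n|\le1$.  Then a subsequence
converges locally uniformly to a form for $g$.
\end{lemma}

This is contained in~\cite[Lemma~3.2 and the proof of Proposition~2.3]{Sun},
which adapt~\cite{TaubesZero}.  That lemma bounds $|v_n|$ in
$C^{0,1/3}_{\mathrm{loc}}$.  The Weitzenb\"ock formula bounds $\nabla v_n$ in
$L^2_{\mathrm{loc}}$, and elliptic estimates give smooth convergence of
branches wherever $\lim|v_n|>0$.

The next lemma extends classical arguments of Bochner across $Z$.

\begin{lemma}\label{lem:killing}
For any form $v$, the function $|v|^2$ is subharmonic on every open set where
$\Ric\ge0$.  Suppose moreover that $U$ is complete and connected, with at most
quadratic volume growth, and that $v$ is bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
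\item If $\xi$ is a bounded smooth vector field, then
  \[
    \int_U|\nabla (v(\xi))|^2\le C\int_U|\mathcal L_\xi g|^2|v|^2,
  \]
  where $C$ is an absolute constant.
\item If $\xi$ is a bounded Killing field, then $|v(\xi)|$ is constant and $v$
  is invariant under the flow of $\xi$.
\item If $\Ric\ge0$ on $U$, then $v$ is parallel and $\Ric(v,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a smooth vector field on $U\setminus Z$ such that, locally on $U$,
$|J|\le C|v|(|v|+|\nabla v|)$ and $\dv J$ is integrable.  Multiply $J$ by a
cutoff function of $|v|$ that vanishes for $|v|\le\delta$ and equals one for
$|v|\ge2\delta$.  On a compact set this changes $\dv J$ by a term of
$L^1$ norm at most
\[
  \int_{\{0<|v|<2\delta\}}\bigl(|\dv J|+C|\nabla v|(|v|+|\nabla v|)\bigr),
\]
which tends to zero with $\delta$.  We may therefore integrate $J$ by parts as
if $Z$ were absent; compare~\cite[Proposition~3.4]{HWZ}.  For
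$J=\frac12\nabla|v|^2$ we have $\dv J=|\nabla v|^2+\Ric(v,v)$, which proves
the first assertion.

Put $u=v(\xi)$ and $S=(\dv\xi)g-\mathcal L_\xi g$.  Away from $Z$ we have
$\mathcal L_\xi v=du$.  The Lie derivative of the equation $d{*}v=0$ is
therefore $\dv(\nabla u+Sv)=0$.  The field $J=u(\nabla u+Sv)$ is single-valued,
and $\dv J=|\nabla u|^2+\langle Sv,\nabla u\rangle$.  Testing against $\chi^2$,
where $\chi$ has compact support, gives
\[
  \int\chi^2|\nabla u|^2\le C\int\chi^2|S|^2|v|^2+C\int u^2|\nabla\chi|^2.
\]
By quadratic volume growth, there are logarithmic cutoffs $\chi\to1$ with
$\int|\nabla\chi|^2\to0$.  This proves (i).  If $\xi$ is Killing, then
$\mathcal L_\xi v=du=0$ away from $Z$, which gives (ii).  The same cutoffs
applied to $J=\frac12\nabla|v|^2$ give (iii).
\end{proof}

We will use repeatedly that if $v(\xi)$ never vanishes, then $Z$ is empty and
the branch with $v(\xi)>0$ is an ordinary harmonic one-form.

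\begin{proof}[Proof of Proposition~\ref{prop:seifert}]
The generator $\xi$ of the circle action is a Killing field.  Thus any form
$v$ is invariant and $|v(\xi)|$ is constant.  This constant is zero because
$b_1(Y)=0$.  Hence $v$ is pulled back from a two-valued one-form $\beta$ on
$B$, which is harmonic away from its zeros because $\xi$ has constant length.
The orbifold quadratic differential $(\beta^{1,0})^{\otimes2}$ is continuous,
and holomorphic where it is nonzero.  By Rad\'o's theorem it is holomorphic.
It descends to a quadratic differential on the sphere with at most three
poles, all simple~\cite[Lemma~2.1]{Sun}, so it vanishes.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
\label{sec:outline}

Constants $c,C>0$ will depend only on $\mathbf j$, $m$ and $\Lambda$ unless we
say otherwise, and $L$ is always large.

We first realize $\psi$ by a motion of the marked points $w_i(t)$, with
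$t\in\R/K\Z$.  At integer times the points are at $L,2L,\ldots,mL$.  The
$k$th unit of time has four phases.  Put $j=j_k$.
\begin{enumerate}[label=(\arabic*)]
\item The point in position $i$ makes $n_{k,1}+\cdots+n_{k,i-1}$ full turns in
  the $\theta$ direction.  All points follow the same nondecreasing time
  profile.
\item The point in position $j$ turns through the angle $\pm\pi$.
\item The points in positions $j$ and $j+1$ exchange their $x$-coordinates.
  These are $L(j+\frac12)\pm\frac12d(t)$, where $d/L$ is nondecreasing from
  $-1$ to $1$.  The function $d$ vanishes at a single time $t_0$, and
  $d=L(t-t_0)^3$ near $t_0$.  We call $t_0$ a \emph{crossing} with letter $j$.
\item The point that turned in phase (2) turns back.
\end{enumerate}
All time profiles are smooth, constant near the ends of each phase, and
independent of $L$.  Let $\Sigma_t$ be the complement of the points $w_i(t)$
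in $\Cyl$, so that $X$ is the union of the fibers $\Sigma_t$.

There is a smooth time-dependent vector field $V$ on $\Cyl$, with compact
support, such that $V=w_i'(t)$ on the unit disk about $w_i(t)$ and
\begin{equation}\label{eq:V}
  |V|\le CL,\qquad \int_{\Cyl}|\nabla V|^2\le CL\quad\text{for every }t.
\end{equation}
Indeed, in phases (1), (2) and (4) we interpolate in $x$ between velocities of
size $O(L)$, over intervals of length comparable to $L$.  In phase (3) we take
$V=\frac12d'\chi\,\partial_x$, where $\chi=\pm1$ near the two moving points
and $\chi=0$ near the others.  Interpolating in $x$ when $|d|\ge4$, and using
bump functions when $|d|\le5$, we can arrange that
$\int|\nabla\chi|^2\le C/(1+|d|)$.  The choice of $d$ gives
$d'^2/(1+|d|)\le CL$.

Let $\kappa\ge1$ be equal to one at distance at least $\frac12$ from the
marked points.  Near $w_i$ let it be a fixed function of $|w-w_i|$, equal to
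$|w-w_i|^{-1}$ for $|w-w_i|\le\frac14$.  For $\eps>0$ put $\tau=t/\eps$ and
\[
  g_\eps=d\tau^2+\kappa^2\,|dw-\eps V\,d\tau|^2,
  \qquad
  \nu=\partial_\tau+\eps V.
\]
Then $\nu$ is the unit normal to the fibers.  The metric $g_\eps$ is complete,
and each end is a flat product $T\times[0,\infty)$ of a torus and a ray.  In
suitable coordinates on an end, $g_\eps=d\theta^2+d\tau^2+dr^2$ and
$\nu=\partial_\tau$, and the $\theta$-circles are meridians of length $2\pi$.

For a form $v$ on $(X,g_\eps)$, set
\[
  \varphi=v(\nu),\qquad Q=\bigl(v(\partial_x)-i\,v(\partial_\theta)\bigr)^2.
\]
The function $Q$ is single-valued and continuous, and $v$ restricts to
$\pm\Re(\sqrt Q\,dw)$ on each fiber.  Since $v$ is closed, we have the
following principle.
\begin{quote}
\textbf{Conservation of periods.}  Let $\Gamma_t\subset\Sigma_t$ be a
continuous family of loops along which $Q$ is nonzero and has even winding
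number.  Then $\Re\oint_{\Gamma_t}\sqrt Q\,dw$, with a continuous choice of
root, is independent of $t$.
\end{quote}

Call $v$ \emph{normalized} if $\sup|v|=1$ and if on each end $v$ converges
uniformly, as $r\to\infty$, to a constant multiple of $\pm d\tau$.  Call it
\emph{degenerate} if it is normalized and $\inf|\varphi|=0$.  The proof of
Theorem~\ref{thm:main} rests on four propositions, whose proofs occupy
Section~\ref{sec:proofs}.  The first one reduces the theorem to a statement
about $X$.

\begin{proposition}\label{prop:filling}
If $(X,g_\eps)$ carries no degenerate form for some $\eps>0$, then the
conclusion of Theorem~\ref{thm:main} holds for $\psi$.
\end{proposition}

The second says that, for small $\eps$, a degenerate form is close on each
fiber to a quadratic differential with simple poles.  Put
\[
  E(w)=\frac{e^w}{e^w-1},\qquad
  F_i(t)=\frac1{2\pi i}\oint_{|w-w_i(t)|=1}Q\,dw.
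\]

\begin{proposition}\label{prop:adiabatic}
Suppose that $(X,g_\eps)$ carries a degenerate form for every $\eps>0$.  Then
$\eps$ and the form can be chosen so that
\begin{equation}\label{eq:approx}
  \Bigl|Q-\sum_iF_i\,E(w-w_i)\Bigr|\le\frac1L
  \quad\text{if }|x|\le(m+2)L\text{ and }\min_i|w-w_i|\ge\frac1L,
\end{equation}
and so that
\begin{equation}\label{eq:bounds}
  \Bigl|\sum_iF_i\Bigr|\le\frac1L,\qquad
  c\le\max_{i,t}|F_i(t)|\le1,\qquad
  \int_X|\nabla\varphi|^2\le C\eps L.
\end{equation}
\end{proposition}

Now take a sequence of braids of type $\mathbf j$ with $L\to\infty$, each with
a form as in Proposition~\ref{prop:adiabatic}.  At each time number the points
from left to right.  The $j$th \emph{gap} is the part of $\Cyl$ between the
$j$th and $(j+1)$st points.  Its length is $LR_j(t)$, where $R_j$ does not
depend on $L$.  Put
\[
  A_j^L=F_1+\cdots+F_j.
\]
By~\eqref{eq:approx}, $Q$ is close to $A_j^L$ in the middle of the $j$th gap.

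A \emph{region} is the $j$th gap during the open time interval between two
consecutive crossings with letter $j$.  The two unbounded gaps, $j=0$ and
$j=m$, are the \emph{outer regions}.  We set $A_0=A_m=0$.  Four regions meet
at a crossing with letter $j$.  The \emph{left} and \emph{right} regions are
the gaps $j-1$ and $j+1$.  The \emph{incoming} and \emph{outgoing} regions are
the gap $j$ before and after the crossing.

\begin{proposition}\label{prop:regions}
Along a subsequence, $A_j^L$ converges locally uniformly in the time interval
of each region to a continuous function $A_j$.  In each region either
$A_j\equiv0$, or $A_j$ is real and positive.  On any interval without
crossings where $A_j$ is different from both $A_{j-1}$ and $A_{j+1}$, the
product $R_j\sqrt{A_j}$ is constant.
\end{proposition}

Call a region \emph{active} if $A_j>0$ there.  The outer regions are inactive.

\begin{proposition}\label{prop:crossing}
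Consider a crossing whose left region is inactive.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the incoming or the outgoing region is active, so is the right region.
\item The incoming and outgoing regions are not both active.
\end{enumerate}
Moreover, at least one region of the braid is active.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the conclusion fails for a sequence of braids with $L\to\infty$.
By Proposition~\ref{prop:filling}, each of them has a degenerate form for
every $\eps$.  The other three propositions then apply.

If all gaps were inactive at some time, then (i) would keep them inactive
through every later crossing.  By periodicity no region would be active.
Hence, between crossings, there is always a smallest index
$\ell\in\{1,\ldots,m-1\}$ of an active gap.

We claim that $\ell$ strictly decreases during a sweep.  Let $\ell$ be its
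value before the sweep, and suppose that the gap $\ell-1$ is inactive after
the sweep.  Then the crossing with letter $\ell$ has an inactive left region
and an active incoming region.  By (i) and (ii), its outgoing region is
inactive and its right region is active.  These are the left and incoming
regions of the next crossing, so the argument repeats.  At the last crossing
of the sweep it shows that an outer region is active, which is false.  This
proves the claim.  After $m-1$ consecutive sweeps we would have $\ell\le0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $m=N-1$, so that $\Sigma$ has $N+1$ punctures.  A sweep permutes the
marked points cyclically, so $m$ sweeps with all $n_{k,j}=L$ and all signs
positive give a pure braid $\psi_0$.  Let $\psi=\psi_0^p$, with $L$ so large
that Theorem~\ref{thm:main} applies.

We have $H_1(X)=H_1(\Sigma)\oplus\Z e$, where $e$ projects to a generator of
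$H_1(S^1)$.  The group $H_1(\Sigma)$ is generated by the meridians
$\mu_0,\ldots,\mu_N$, subject to $\sum\mu_i=0$.  Since $X$ is the $p$-fold
cyclic cover of the mapping torus of $\psi_0$, we can lift longitudes from
that mapping torus and choose $e$ so that $\lambda_i=e+pc_i$ with
$c_i\in H_1(\Sigma)$.  Let $Y_k$ be the filling along the slopes
$pk\mu_i+\lambda_i$.

Modulo $p$, each filling relation reads $e=0$.  Thus
$\dim H_1(Y_k;\Z/p)=N$.  The determinant of the $N+1$ relations is a
polynomial in $k$ with leading term $\pm(N+1)(pk)^N$.  For large $k$, therefore,
$Y_k$ is a rational homology sphere, and $|H_1(Y_k)|\to\infty$.  By
Theorem~\ref{thm:main} it has a form-free metric, so it is irreducible and
non-Haken by~\cite[Corollary~1.4]{HWZ}.  By geometrization~\cite{AFW}, it is
hyperbolic or a Seifert manifold over $S^2$ with at most three exceptional
fibers.  In the second case the fundamental group has two generators, which
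is impossible because $N\ge3$.
\end{proof}

\section{Proofs of the four propositions}
\label{sec:proofs}

\subsection{The proof of Proposition~\ref{prop:filling}}

We begin with a lemma about flat necks.

\begin{lemma}\label{lem:neck}
Let $T$ be a flat torus, $I$ an interval, and $v$ a form on $T\times I$.
Suppose that on each slice $T\times\{r\}$, $v$ is within $\delta$ of a
parallel one-form $P_r$.  Then $v$ is within $11\delta$ of a single parallel
one-form on $T\times I$.
\end{lemma}

\begin{proof}
If $|P_r|\le10\delta$ for all $r$, use the zero form.  Otherwise $v$ has a
single-valued branch near some slice, whose mean $P$ over that slice satisfies
$|P|>9\delta$.  Continue this branch over the maximal interval $I'$ above
which $v$ has no zeros.  Since the branch is closed and coclosed, its mean
over every slice above $I'$ is $P$.  For $r\in I'$ this forces
$|P_r|>8\delta$.  The slice is connected, so the branch is within $\delta$ of
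just one of $\pm P_r$ on all of it.  It therefore differs from $P$ by at most
$2\delta$.  Hence $|v|\ge7\delta$ above $I'$, and $I'=I$.
\end{proof}

Bounded forms on $T\times\R$ are parallel by Lemma~\ref{lem:killing}(iii).
Together with Lemmas~\ref{lem:compact} and~\ref{lem:neck}, this gives the
following statement.
\begin{quote}
$(*)$ For each $\delta>0$ there is $R=R(T,\delta)$ such that every form on
$T\times[0,h]$ with $|v|\le1$ is within $\delta$ of a single parallel one-form
on $T\times[R,h-R]$.
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
Let $s$ be a slope of length $l$ on the flat cross-section $T$ of an end.
Choose Euclidean coordinates $(y',y)$ on $T$ in which $s=(l,0)$.  Let $f$ be a
smooth concave function with $f(\rho)=2\pi\rho/l$ near zero and $f=1$ for
large $\rho$.  The metric
\[
  d\rho^2+f(\rho)^2\,dy'^2+dy^2
\]
on $T\times[0,\infty)$, with the circles parallel to $s$ collapsed at
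$\rho=0$, defines a smooth complete open solid torus $H_s$ with meridian $s$.
It has $\Ric\ge0$ and a cylindrical end.  Where $f''<0$, the Ricci tensor is
positive on the kernel of $dy$.  By Lemma~\ref{lem:killing}(iii), the bounded
forms on $H_s$ are the constant multiples of $\pm dy$.  The field
$\nu=\partial_\tau$ on $T$ extends to a Killing field on $H_s$ of length at
most one.

Suppose that the conclusion of Theorem~\ref{thm:main} fails for $\psi$.  Then
for each $n$ it fails for a filling $Y_n$ along $n$-large slopes.  Give $Y_n$
the metric obtained by cutting off the cylindrical ends of $(X,g_\eps)$ and of
the manifolds $H_s$ at a length $h_n\ge2n$ and gluing.  By
Lemma~\ref{lem:compact} we can choose $h_n$ so large that every form on $Y_n$
with $|v|\le1$ is within $1/n$ of a multiple of $dy$ on the part of each $H_s$
that extends a distance $n$ into its cylinder.

By assumption there is a form $v_n$ on $Y_n$, with $\sup|v_n|=1$, that is not
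an ordinary harmonic one-form without zeros.  Since $|v_n|^2$ is subharmonic
in the solid tori and necks, the supremum is attained on the fixed compact set
obtained by removing the ends from $X$.  By $(*)$, for each $\delta$ there is
$R$ such that, for large $n$, $v_n$ is within $\delta$ of a form $b_n\,dy$ on
the whole solid torus beyond $r=R$.  Here $b_n$ depends on the end.  As
$n\to\infty$, the direction of the slope tends to that of $\mu$, so we may
assume that $dy\to d\tau$ on $T$.

A subsequence of $v_n$ therefore converges on $X$ to a normalized form $v$.
By hypothesis $\inf|v(\nu)|>0$.  In particular the numbers $|b_n|$ have
positive limits.  Taking $\delta$ small, we see that for large $n$ the function
$v_n(\nu)$ vanishes neither in the solid tori beyond $r=R$ nor in the compact
part of $X$ that remains.  So $v_n$ is an ordinary harmonic one-form without
zeros, a contradiction.
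\end{proof}

\subsection{The proof of Proposition~\ref{prop:adiabatic}}

In this subsection the braid is fixed and $\eps\to0$.  Let $v=v_\eps$ be
degenerate.

\emph{The energy estimate.}  The tensor $\mathcal L_\nu g_\eps$ vanishes on
the unit disks about the marked points, which move rigidly.  Elsewhere
$\kappa=1$ and $|\mathcal L_\nu g_\eps|\le C\eps|\nabla V|$.  The volume form
is $\eps^{-1}dt$ times the area form of the fiber.  Thus
Lemma~\ref{lem:killing}(i) and~\eqref{eq:V} give
\begin{equation}\label{eq:energy}
  \int_X|\nabla\varphi|^2\le C\eps L.
\end{equation}

\emph{The ends.}  Consider an end on which $v$ tends to $\pm b\,d\tau$.  We
claim that for each $\delta>0$ there is $R$, independent of $\eps$, such that
for small $\eps$
\begin{equation}\label{eq:ends}
  v\text{ is within }C\delta\text{ of }b\,d\tau\text{ on }\{r\ge R\}.
\end{equation}
This does not follow from $(*)$, because the cross-section has length of order
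$1/\eps$ in the $\tau$ direction.

Bounded forms on $\R^2\times S^1$ are parallel.  By Lemma~\ref{lem:compact},
we can therefore choose $R$ so that $v$ is within $\delta$ of a parallel form
on $D\times S^1$ for each disk $D$ of radius two in the $(r,\tau)$-plane
centered in $\{r\ge R\}$.  On every meridian where $|v|>3\delta$, the form has
a single-valued branch.  Write its mean over the meridian as
\[
  \bar v=\bar u\,d\theta+\bar\varphi\,d\tau+\bar w\,dr.
\]
Averaging the equations $dv=d^*v=0$ shows that $\bar u$ is locally constant
and that $\bar\varphi,\bar w$ satisfy the Cauchy--Riemann equations.  Hence
$\bar\varphi$ is harmonic and $|\nabla\bar v|^2=2|\nabla\bar\varphi|^2$.

Let $\chi$ be smooth, with $\chi=0$ on $[0,10\delta]$ and $\chi=1$ on
$[20\delta,\infty)$.  The tensor $\Psi=\chi(|\bar v|)\,\bar v\otimes\bar v$,
extended by zero, is smooth and single-valued on $\{r\ge R\}$.  If
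$|\bar v|\ge10\delta$ at a point, then $\bar\varphi$ is defined and harmonic
on the unit disk about that point.  So~\eqref{eq:energy} and interior
estimates give
\[
  \sup|\nabla\Psi|^2+\int|\nabla\Psi|^2\,dr\,d\tau\le C_\delta\,\eps L.
\]
By the Poincar\'e inequality, the means of $\Psi$ over two nested squares with
side ratio two differ by $O(\sqrt\eps)$, as long as the sides are $O(1/\eps)$.
Two points with the same $r$ are connected by a chain of $O(\log(1/\eps))$
such squares, starting and ending with unit squares.  The oscillation of
$\Psi$ on each slice $\{r=\mathrm{const}\}$ is therefore
$O(\sqrt\eps\log(1/\eps))$, which tends to zero.

For small $\eps$ it follows that on each slice either $|v|\le40\delta$, or $v$
is within $40\delta$ of one value of $\bar v$.  Lemma~\ref{lem:neck} and the
limit of $v$ as $r\to\infty$ now prove~\eqref{eq:ends}.

\emph{The limit.}  Pass to a sequence $\eps\to0$ along which $|b|$ converges
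on each end.  For any times $t_\eps\to t$, the manifolds $(X,g_\eps)$ based
near $\Sigma_{t_\eps}$ converge to the product $\Sigma_t\times\R$, where
$\Sigma_t$ has the metric $\kappa^2|dw|^2$.  This product has quadratic volume
growth.  By Lemma~\ref{lem:killing}(ii), any limit $v_\infty$ of the forms is
translation-invariant and $|v_\infty(\partial_\tau)|$ is constant.
By~\eqref{eq:ends}, this constant equals $\lim|b|$ on every end, so it does
not depend on the times chosen.  Hence $|\varphi|$ converges to it uniformly on
$X$.  Since the forms are degenerate, the constant is zero.

Thus $v_\infty$ is pulled back from $\Sigma_t$.  Its function $Q_\infty$ is
continuous and is holomorphic where it is nonzero, so it is holomorphic.
By~\eqref{eq:ends}, $|v_\infty|^2=|Q_\infty|/\kappa^2$ tends to zero in every
end.  Therefore $Q_\infty$ has at most simple poles at the marked points and
tends to zero as $x\to\pm\infty$.  The function $E$ has residue one at the
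origin, and it tends to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$.
Liouville's theorem gives
\[
  Q_\infty=\sum_iF_i^\infty E(w-w_i),\qquad\sum_iF_i^\infty=0,
\]
where the $F_i^\infty$ are the residues.  Since the times $t_\eps$ were
arbitrary, \eqref{eq:approx} and the first bound in~\eqref{eq:bounds} hold for
small $\eps$.

We have $|F_i|\le1$ because $|Q|\le1$ where $\kappa=1$.  Finally,
by~\eqref{eq:ends} the supremum of $|v|$ is attained in a part of $X$ where $r$
is bounded.  Choose $t_\eps$ to be a time at which it is attained.  Then
\[
  1=\sup\frac{|Q_\infty|}{\kappa^2}\le C\max_i|F_i^\infty|,
\]
where $C$ depends only on $m$.  This gives the lower bound
in~\eqref{eq:bounds} and completes the proof.\qed

\subsection{The proof of Proposition~\ref{prop:regions}}

From now on $o(1)$ refers to $L\to\infty$.  At a point of the $j$th gap whose
$x$-distance from both ends of the gap is at least $D\ge1$, \eqref{eq:approx}
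gives
\begin{equation}\label{eq:gap}
  Q=A_j^L+O(e^{-D})+O(1/L).
\end{equation}

\emph{Compactness.}  Fix a compact subinterval of the time interval of a
region.  On it, $R_j$ is bounded below.  Constants in this step may depend on
the subinterval.  Let $x_j(t)$ be the left end of the gap, let $\omega_0$ be a
bump function supported in $(\frac13,\frac23)$ with $2\pi\int\omega_0=1$, and
put
\[
  \omega=\frac1{LR_j}\,\omega_0\Bigl(\frac{x-x_j}{LR_j}\Bigr),\qquad
  \widetilde A(t)=\int_{\Sigma_t}\omega\,Q\,dx\,d\theta.
\]
By~\eqref{eq:gap}, $\widetilde A-A_j^L\to0$ uniformly.  The identity
$\mathcal L_\nu v=d\varphi$ gives
$\nu(v(\partial_x))=\partial_x\varphi-\eps\,v(\partial_xV)$, and similarly for
$\partial_\theta$.  Since $\nu=\eps(\partial_t+V)$, on the support of $\omega$
we obtain
\[
  |(\partial_t+V)Q|\le C\bigl(\eps^{-1}|\nabla\varphi|+|\nabla V|\bigr).
\]
This holds weakly across $Z$, as in the proof of Lemma~\ref{lem:killing}.  We
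also have $|\omega|+|\partial_t\omega|+|V\omega|\le C/L$, and the support of
$\omega$ has area $O(L)$.  Now
\[
  \widetilde A'=\int\omega\,(\partial_t+V)Q
  +\int\bigl(\partial_t\omega+\dv(\omega V)\bigr)Q,
\]
so the Cauchy--Schwarz inequality, \eqref{eq:V} and~\eqref{eq:bounds} yield
\[
  \int|\widetilde A'|^2\,dt\le C+\frac C{\eps L}\int_X|\nabla\varphi|^2\le C.
\]
Hence a subsequence of $A_j^L$ converges locally uniformly in each region.  The
limit $A_j$ is bounded and locally absolutely continuous.

Passing to a further subsequence, we may assume that the ratios $n_{k,j}/L$
converge.  Then $L^{-1}$ times the relative angular velocity of the two ends of
the $j$th gap converges to a function $\Theta_j'\ge0$.  Each region other than
the outer ones contains a phase (1), and so contains an interval on which
$\Theta_j'>0$.

\emph{Two conservation laws.}  Fix a time $t_1$ that is not a crossing.  Let
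$I$ be a maximal set of consecutive gaps on which $A_j(t_1)$ has the same
nonzero value.  For $j\in I$ and $t$ near $t_1$, choose continuous square
roots $\alpha_j$ of $A_j$ that agree at $t_1$.  Let $\Theta_j$ be the primitive
of $\Theta_j'$ that vanishes at $t_1$.  We claim that
\begin{equation}\label{eq:conserved}
  \Im\alpha_j\quad(j\in I)\qquad\text{and}\qquad
  \sum_{j\in I}\Re\bigl(\alpha_j(R_j+i\Theta_j)\bigr)
  \qquad\text{are constant near }t_1.
\end{equation}
The first assertion is conservation of the period along the middle circle of
the $j$th gap, which equals $-2\pi\Im\alpha_j+o(1)$.

For the second, we construct a loop around the two marked points that bound
$I$.  Within bounded distance of the $i$th marked point, and away from the
point itself, \eqref{eq:approx} reads
\[
  Q=\frac{A_i^Lz-A_{i-1}^L}{z-1}+o(1),\qquad z=e^{w-w_i}.
\]
At the two bounding points, $A_i(t_1)\ne A_{i-1}(t_1)$.  The limiting function
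then has a true pole at $z=1$ and at most one zero.  Choose a small circle
about the pole, and an arc from this circle far into the adjacent gap of $I$,
both avoiding the zero.  At a marked point inside $I$ we have
$A_i(t_1)=A_{i-1}(t_1)$, and we choose an arc that passes the point at distance
at least one.  Let all these circles and arcs move rigidly with their marked
points.  Join them by straight segments across the gaps, varying continuously
with $t$ and of bounded $\theta$-extent at $t_1$.

This produces a path from one small circle to the other.  Let $\Gamma_t$ run
along the path, around the second circle, back along the path, and around the
first circle.  By~\eqref{eq:gap}, $|Q|$ is bounded below on $\Gamma_t$ for $t$
near $t_1$ and $L$ large.  The root $\sqrt Q$ changes sign around each circle.
So the winding number is even, and the two passages along the path contribute
equally.  The segments have bounded slope and length $O(L)$, and the remaining
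pieces have bounded length.  Therefore
\[
  \Re\oint_{\Gamma_t}\sqrt Q\,dw
  =\pm2L\sum_{j\in I}\Re\bigl(\alpha_j(R_j+i\Theta_j)\bigr)+o(L).
\]
Conservation of this period proves~\eqref{eq:conserved}.

\emph{A monotone quantity.}  Put
\[
  W=\frac12\sum_{j=1}^{m-1}R_j\Im A_j
   =\sum_{j=1}^{m-1}R_j\,\Re\alpha_j\,\Im\alpha_j.
\]
This does not depend on the choice of roots.  It is locally absolutely
continuous away from the crossings.  It extends continuously across each
crossing, because $R_j\to0$ and $A_j$ is bounded in the gap that closes.

Near $t_1$, the numbers $\Im\alpha_j$ with $j\in I$ are constant and equal.
By~\eqref{eq:conserved}, the contribution of $I$ to $W$ has derivative
$\sum_{j\in I}(\Im\alpha_j)^2\Theta_j'$.  Also $A_j'=0$ almost everywhere on
the set where $A_j=0$.  Thus, almost everywhere,
\[
  W'=\sum_{j=1}^{m-1}(\Im\alpha_j)^2\,\Theta_j'\ge0.
\]
Since $W$ is periodic, $\Im\alpha_j=0$ wherever $\Theta_j'>0$.

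In each region the function $(\Im\alpha_j)^2=\frac12(|A_j|-\Re A_j)$ is
continuous.  It vanishes where $A_j=0$, and by~\eqref{eq:conserved} it is
locally constant where $A_j\ne0$.  It is therefore constant in the region, and
hence zero.  We conclude that every $A_j$ is real and nonnegative.

\emph{The dichotomy.}  Take $\alpha_j=\sqrt{A_j}\ge0$.
Now~\eqref{eq:conserved} says that $\sum_{i\in I}R_i\alpha_i$ is constant near
$t_1$.  When $I=\{j\}$, this is the last assertion of the proposition.

Two absolutely continuous functions have the same derivative almost everywhere
on the set where they agree.  So for almost every $t_1$ with
$\alpha_j(t_1)>0$, if $I$ is the set of gaps containing $j$,
\[
  \Bigl|\frac{\alpha_j'}{\alpha_j}\Bigr|
  =\frac{\bigl|\sum_{i\in I}R_i'\bigr|}{\sum_{i\in I}R_i}\le\frac C{R_j}.
\]
The right side is locally bounded in the region.  Hence $\alpha_j$ cannot
reach zero there if it is positive at one time.\qed

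\subsection{The proof of Proposition~\ref{prop:crossing}}

Let $t_0$ be a crossing with letter $j$ and inactive left region.  Reversing
time exchanges the two moving points, and exchanges the incoming and outgoing
regions.  The arguments below use only Proposition~\ref{prop:regions},
\eqref{eq:approx} and conservation of periods, so they apply in both
directions of time.

\emph{Proof of \textup{(i)}.}  Suppose that the incoming region is active.  If
$A_j\ne A_{j+1}$ throughout an interval ending at $t_0$, then
$R_j\sqrt{A_j}$ is a positive constant on a possibly smaller such interval.
This is impossible, since $R_j\to0$ and $A_j$ is bounded.  Hence
\begin{equation}\label{eq:equal}
  A_j(t)=A_{j+1}(t)\quad\text{for times $t<t_0$ arbitrarily close to $t_0$}.
\end{equation}
In particular the right region is active.  The outgoing case is symmetric.

\emph{The local model.}  Let $F$ be the coefficient $F_i$ of the point that
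moves to the right, and let $\widetilde F$ be that of the point
$\widetilde w$ that moves to the left.  For $t\le t_0$ near $t_0$, put
\[
  z=-e^{w-\widetilde w},\qquad a=e^{d}\in(0,1].
\]
The two points are at $z=a$ and $z=-1$, and $a$ is nondecreasing in time.  On
the set $a/10\le|z|\le10$, at $w$-distance bounded below from the two points,
\eqref{eq:approx} gives
\begin{equation}\label{eq:model}
  Q=\frac{Fz}{z-a}+\frac{\widetilde Fz}{z+1}+o(1),\qquad
  F+\widetilde F=A_{j+1}^L+o(1),
\end{equation}
uniformly in time.  For $t<t_0$ we also have $A_j^L=F+o(1)$.

We use the following loops in the $z$-plane:
\begin{align*}
  \Gamma_0&=\partial\{z:\operatorname{dist}(z,[0,1])\le\tfrac16\},\\
  \Gamma(\rho)&=\partial\bigl(\{|z|\le a/2\}\cup\{|z|\le\rho,\ \Re z\le0\}\bigr),
  \qquad\rho=\tfrac56\text{ or }2.
\end{align*}
With respect to $|dw|=|dz/z|$, they stay a definite distance from the two
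points.  The length of $\Gamma_0$ is bounded, and that of $\Gamma(\rho)$ is
$O(1+\log(1/a))$.

\emph{Proof of \textup{(ii)}.}  Suppose that both regions are active, and put
$A=A_{j+1}(t_0)>0$.  Constants in this step may depend on $A$.
By~\eqref{eq:equal} and a diagonal argument, we can pass to a subsequence and
choose times $t_-=t_-(L)<t_0$ with
\[
  t_-\to t_0,\qquad a(t_-)\to0,\qquad F(t_-)\to A.
\]
On $[t_-,t_0]$, formula~\eqref{eq:model} becomes
\[
  Q=A\,\frac{z(z-\zeta)}{(z-a)(z+1)}+o(1),\qquad
  \zeta=a-(1+a)\frac FA.
\]
The function $\zeta$ is bounded and continuous in $t$, and $\zeta(t_-)\to-1$.
We claim that, for large $L$,
\begin{equation}\label{eq:claim}
  \Re\zeta<-\tfrac13\quad\text{on }[t_-,t_0].
\end{equation}

If not, pass to a subsequence and let $t_2$ be the first time with
$\Re\zeta=-\frac13$.  On $[t_-,t_2]$, $|Q|$ is bounded below on $\Gamma_0$ and
its winding number is zero.  Collapsing $\Gamma_0$ onto $[0,a]$ shows that the
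absolute value of the real period is
\[
  2\sqrt A\,\biggl|\int_0^a\frac{\Im\sqrt{z-\zeta}}{\sqrt{z(a-z)(1+z)}}\,dz
  \biggr|+o(1).
\]
Here $\Re(z-\zeta)\ge\frac13$ and $\int_0^a(z(a-z))^{-1/2}dz=\pi$.  So the
first term is comparable to $|\Im\zeta|$, uniformly in $a$.  The period is
$o(1)$ at $t_-$ and is conserved.  Hence $\Im\zeta=o(1)$ on $[t_-,t_2]$.

Let $t_1<t_2$ be the last time before $t_2$ with $\Re\zeta=-\frac23$.  On
$[t_1,t_2]$, the loop $\Gamma(\frac56)$ encloses $0$ and $\zeta$ but neither
$a$ nor $-1$.  On this loop $|Q|$ is bounded below and has winding number two.
Replace $\zeta$ by its real part and collapse the loop onto the segment from
that point to $0$.  The absolute value of the real period is
\[
  2\sqrt A\,P(a,-\Re\zeta)+o\bigl(1+\log(1/a)\bigr),\qquad
  P(a,h)=\int_0^h\sqrt{\frac{h-y}{y(y+a)(1-y)}}\,dy.
\]
Write $a_1=a(t_1)\le a_2=a(t_2)$.  Conservation of the period gives
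\[
  P(a_1,\tfrac23)=P(a_2,\tfrac13)+o\bigl(1+\log(1/a_1)\bigr).
\]
On the other hand, $P$ is decreasing in $a$, and
$\frac13-y\le\frac12(\frac23-y)$ for $y\ge0$.  Thus
\[
  P(a_2,\tfrac13)\le P(a_1,\tfrac13)\le\frac1{\sqrt2}\,P(a_1,\tfrac23),
  \qquad
  P(a_1,\tfrac23)\ge c\bigl(1+\log(1/a_1)\bigr).
\]
These relations are incompatible for large $L$, which proves~\eqref{eq:claim}.

At $t_0$ we have $a=1$, so~\eqref{eq:claim} says that $\Re F>\frac23A$.  The
same argument applied to the outgoing region gives
$\Re\widetilde F>\frac23A$ at $t_0$, along a further subsequence.  This
contradicts $F+\widetilde F\to A$ and proves (ii).

\emph{Some region is active.}  Suppose that none is.  By~\eqref{eq:bounds},
there are times $t^L$ with $\max_i|F_i(t^L)|\ge c$.  Each $F_i$ is a
difference of two consecutive $A_j^L$, so these times can accumulate only at
crossings.  After passing to a subsequence, and reversing time if necessary,
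we may assume that $t^L$ tends to a crossing $t_0$ and that $t^L\le t_0$.

Fix a small $\eta>0$.  On $[t_0-\eta,t_0]$ all coefficients other than $F$ and
$\widetilde F$ tend to zero, and~\eqref{eq:model} becomes
\[
  Q=\frac{Gz}{(z-a)(z+1)}+o(1),\qquad G=(1+a)F.
\]
We know that $G(t_0-\eta)\to0$ and that $|G(t^L)|$ is bounded below.  As long
as $|G|$ is bounded below, so is $|Q|$ on $\Gamma_0$ and on $\Gamma(2)$, and
both winding numbers are zero.  The absolute values of the two real periods are
then
\[
  2K_0(a)\bigl(|\Im\sqrt G|+o(1)\bigr)
  \qquad\text{and}\qquad
  2K_1(a)\bigl(|\Re\sqrt G|+o(1)\bigr),
\]
where
\[
  K_0(a)=\int_0^a\frac{dz}{\sqrt{z(a-z)(1+z)}},\qquad
  K_1(a)=\int_0^1\frac{dy}{\sqrt{y(y+a)(1-y)}}.
\]
Here $\pi/\sqrt2\le K_0\le\pi$, while $K_1$ is decreasing in $a$ and comparable
to $1+\log(1/a)$.

Suppose that $|\Im\sqrt G|\ge c_1>0$ at some time in the interval, for
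infinitely many $L$.  Conservation of the first period keeps
$|\Im\sqrt G|\ge c_1/2$ back to the time $t_0-\eta$, which is false.  So
$\Im\sqrt G\to0$ uniformly on the interval.  Apply the same argument after the
crossing.  At $t_0$, the role of $G$ is then played by
$2\widetilde F=-G+o(1)$, so $\Re\sqrt{G(t_0)}\to0$ as well.

At $t^L$, however, we must have $|\Re\sqrt G|\ge c_2$ for some $c_2>0$.  Since
$K_1$ does not increase with time, conservation of the second period keeps
$|\Re\sqrt G|\ge c_2/2$ until $t_0$.  This contradiction completes the proof of
Proposition~\ref{prop:crossing}.\qed

\end{document}
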